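\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[text={6.5in,9.25in},centering]{geometry}
\usepackage{paralist}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\drm}{\mathrm{d}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cl}{\underline{c}}
\newcommand{\cu}{\overline{c}}

\begin{document}

\title{A short proof of the wave speed bounds for the FKPP-Burgers system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorems of Bramburger and Henderson on traveling waves of the Fisher-KPP equation coupled to the Burgers equation. The original proof treats the inviscid and viscous systems separately and uses six trapping region constructions, according to the viscosity $\nu$, the coupling constant $\rho$ and the speed $c$. We replace all six by one explicit inequality. It shows that, for every $\nu\geq0$, a monotone wave exists whenever $c\geq 2$ and $c^3-2c\geq 4(1+2\nu)^2\rho$. A single integration gives the lower bound $c^3>3\rho/2$, again for every $\nu\geq 0$. The resulting statements are stronger than the original ones. For every viscosity, the slowest monotone waves have speed $2$ when $\rho$ is small and speed of order $\rho^{1/3}$ when $\rho$ is large.
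\end{abstract}

\section{Introduction}

A chemical reaction in a fluid releases heat, and the resulting buoyancy drives a flow that transports the reaction front. This feedback is described by the reactive Boussinesq equations~\cite{MX} and, in one dimension, by models of Burgers type~\cite{CRRV}. To measure its effect on the speed of the front, Bramburger and Henderson~\cite{BH} introduced the system
\be\label{PDE}
\begin{split}
	T_t - T_{xx} + (uT)_x &= T(1-T),\\
	u_t - \nu u_{xx} + uu_x &= \rho T(1-T),
\end{split}
\ee
for a temperature $T$ and a velocity $u$, with viscosity $\nu\geq0$ and coupling constant $\rho>0$. By a \emph{wave} of speed $c\in\R$ we mean a classical solution $(T(x-ct),U(x-ct))$ of~\eqref{PDE} with $T\geq 0$ and
\be\label{Limits}
	(T,U)(-\infty)=(1,u_0),\qquad (T,U)(\infty)=(0,0)
\ee
for some $u_0\in\R$. Without advection, the least speed of a wave is $2$~\cite{KPP}. The main discovery of~\cite{BH} is that weak coupling leaves this value unchanged, whereas strong coupling raises it to order at least $\rho^{1/3}$.

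Our aim is to prove the results of~\cite{BH} by one argument that does not distinguish between parameter regimes. As in that work, constructing a wave amounts to showing that the flux $V=T'+(c-U)T$ stays positive along a one-dimensional unstable manifold. We show that
\be\label{Barrier}
	V>\frac{2}{c^2}\,(c+2\nu U)\,T.
\ee
The term $\nu U$ is what makes this inequality work in all regimes. Its derivative is given by the Burgers equation, with no division by $\nu$, and it cancels the first-order effect of the advection on $V/T$. The verification is therefore the same for $\nu=0$ and $\nu>0$, and for small and large $\rho$.

In Section~\ref{sec:Results} we state the theorems and compare them with earlier work. Section~\ref{sec:All} proves the speed bounds for all $\nu\geq 0$, and Section~\ref{sec:Inviscid} adds the two facts that are special to $\nu=0$. Section~\ref{sec:Discussion} lists some questions that remain. Beyond elementary ODE theory, we use only the unstable manifold theorem.

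\section{Main Results}\label{sec:Results}

Both theorems are expressed through the explicit speeds
\be\label{Speeds}
	\cl(\rho)=\max\big\{2,\,(3\rho/2)^{1/3}\big\},\qquad
	\cu(\nu,\rho)=\min\big\{c\geq 2:\ c^3-2c\geq 4(1+2\nu)^2\rho\big\}.
\ee

\subsection*{Arbitrary viscosity}

The first result concerns waves with $T\leq1$, a class that includes every monotone wave.

\begin{thm}\label{thm:All}
Let $\nu\geq0$ and $\rho>0$. A wave with $T\leq 1$ and speed $c$ exists if $c\geq\cu(\nu,\rho)$, and only if $c\geq \cl(\rho)$. When such a wave exists, it is unique up to translation, $T$ and $U$ are positive and strictly decreasing, and $u_0=c+\rho-\sqrt{c^2+\rho^2}$. Moreover:
\begin{compactenum}[(1)]
	\item $2\leq \cl(\rho)\leq\cu(\nu,\rho)<\infty$.
	\item $\cl(\rho)=\cu(\nu,\rho)=2$ whenever $\rho\leq(1+2\nu)^{-2}$.
	\item As $\rho\to\infty$, we have $\cl(\rho)/\rho^{1/3}\to(3/2)^{1/3}$ and $\cu(\nu,\rho)/\rho^{1/3}\to\big(4(1+2\nu)^2\big)^{1/3}$.
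\end{compactenum}
\end{thm}

For $\nu>0$ this contains \cite[Theorem~2.3]{BH}. Item~(2) gives the limit $\cu\to2$ as $\rho\to0$ stated there. It also gives the threshold statement, with $\rho_\nu=(1+2\nu)^{-2}\in(0,8]$ and with no restriction on $\nu$; the proof in~\cite{BH} covers $\nu<2$. Item~(3) improves the bounds $\liminf \cl/\rho^{1/3}\geq1$ and $\limsup\cu/\rho^{1/2}\leq2$.

\subsection*{The inviscid case}

When $\nu=0$, no upper bound on $T$ has to be assumed, and the speeds fill a closed half-line.

\begin{thm}\label{thm:Inviscid}
Let $\nu=0$ and $\rho>0$. There is $c_*(\rho)\in[\cl(\rho),\cu(0,\rho)]$ such that a wave exists if and only if $c\geq c_*(\rho)$ and $u_0=c+\rho-\sqrt{c^2+\rho^2}$. The wave is unique up to translation, $T$ and $U$ are strictly decreasing, and
\be\label{Ordering}
	0<U<\rho T<\rho.
\ee
In particular:
\begin{compactenum}[(1)]
	\item $c_*(\rho)\geq2$ for every $\rho>0$.
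	\item $c_*(\rho)=2$ for $\rho\leq1$, and $c_*(\rho)>2$ for $\rho>16/3$.
	\item $\displaystyle \Big(\frac32\Big)^{1/3}\leq\liminf_{\rho\to\infty}\frac{c_*(\rho)}{\rho^{1/3}}\leq\limsup_{\rho\to\infty}\frac{c_*(\rho)}{\rho^{1/3}}\leq 4^{1/3}<\sqrt3$.
\end{compactenum}
\end{thm}

This contains \cite[Theorems~2.1 and~2.2]{BH}, where the upper constant is $\sqrt3$.

\subsection*{Related work}

The closest work is~\cite{BH}, and we keep its framework. The flux $V$, the first integral, the monotonicity of the unstable manifold, the integration against $1-T$, and the comparison of planar orbits at different speeds all come from there. We prove each of them below in the form that we need. Confining an orbit by a straight line, as~\eqref{Barrier} does when $\nu=0$, is a classical device for scalar fronts~\cite{KPP,HR,AW}.

The main simplification is Lemma~\ref{lem:Upper}, which replaces the six trapping arguments in \cite[Lemmas~3.3, 3.7, 3.8, 4.3, 4.5 and~4.6]{BH}. Each of those bounds $V/T$ from below by a constant suited to one regime, and Lemma~4.5 needs a second bound, on $U/T$. In addition, the inequality $(c-U)^2\leq c^2-2\rho V$ merges the two lower bounds \cite[Lemmas~3.9 and~4.7]{BH} into one line. Finally, two evaluations at a maximum replace the case analysis by which \cite[Lemma~3.1]{BH} excludes a second end state.

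Holzer, Kearney, Molseed, Tuttle and Wigginton~\cite{HKMTW} later used geometric desingularization to show that $c_*(\rho)/\rho^{1/3}\to(3/2)^{1/3}$. Their analysis concerns $\nu=0$ and $\rho\to\infty$ only, and it relies on~\cite{BH} for monotonicity. Remark~\ref{rmk:Sharp} gives an elementary proof of this limit. For $\nu>0$, an upper bound of order $\rho^{1/3}$ and a positive threshold $\rho_\nu$ for every $\nu$ were left open in~\cite{BH}. We know of no earlier proof of either.

\section{Proof of Theorem~\ref{thm:All}}\label{sec:All}

Fix $\nu\geq0$ and $\rho>0$. Primes denote derivatives in $\xi=x-ct$, and we abbreviate
\[
	w=c-U,\qquad w_0=\sqrt{c^2+\rho^2}-\rho .
\]
For $c>0$, the number $w_0\in(0,c)$ is the positive root of $c^2-w_0^2=2\rho w_0$. The profile equations are
\be\label{Profile}
	T''+wT'=U'T-T(1-T),\qquad \nu U''+wU'=-\rho T(1-T).
\ee
They are obtained by differentiating the system
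\be\label{ODE}
	T'=V-wT,\qquad V'=-T(1-T),\qquad \nu U'=\rho V-\tfrac12(c^2-w^2).
\ee
We record two consequences of the first two equations in~\eqref{ODE}. First, they are a homogeneous linear system for $(T,V)$ if $w$ and $1-T$ are regarded as coefficients. Hence $T$ and $V$ have no common zero unless $T\equiv0$. Second, wherever $T>0$, the ratio $q=V/T$ satisfies
\be\label{Riccati}
	q'=T-1+wq-q^2 .
\ee

In \S\ref{sub:Reduction} we reduce the theorem to the sign of $V$ along one orbit of~\eqref{ODE}. The two speed bounds are proved in \S\ref{sub:Upper} and \S\ref{sub:Lower}.

\subsection{Reduction to a single orbit}\label{sub:Reduction}

\begin{lem}\label{lem:Reduction}
Every wave has $T>0$ and $c\geq2$, and solves~\eqref{ODE} with $V=T'+wT$. If $T\leq1$, then $V$ is positive and nonincreasing, and $V(-\infty)=w(-\infty)=w_0$.
\end{lem}

\begin{proof}
The first two equations in~\eqref{ODE} hold by the definition of $V$ and by~\eqref{Profile}. A zero of $T\geq0$ would be a zero of $T'$, and hence of $V$, so $T>0$.

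We use repeatedly that if a function has a finite limit at $\infty$ or $-\infty$, then the only possible limit of its derivative there, finite or infinite, is $0$. For large $\xi$ we have $0<T<1$, so $V'<0$ and $V$ has a limit. This is also the limit of $T'$, so $V(\infty)=0$ and $V>0$ for large $\xi$. By~\eqref{Profile}, the quantity $\nu U'-\rho V+\frac12(c^2-w^2)$ is constant. It equals the limit of $\nu U'$ at $\infty$, so it is zero. This is the third equation.

If $c<2$, choose $b\in(0,2)$ with $b>c$. For large $\xi$ we have $q>0$ and $w<b$, so~\eqref{Riccati} gives $q'\leq T-1+b^2/4$. The right side tends to a negative number, which is incompatible with $q>0$. Thus $c\geq2$.

If $T\leq1$, then $V$ is nonincreasing, and therefore positive everywhere. Letting $\xi\to-\infty$ in the first and third equations gives $V(-\infty)=w(-\infty)$ and $c^2-w(-\infty)^2=2\rho\, w(-\infty)$. Since $V(-\infty)>0$, the common limit is $w_0$.
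\end{proof}

From now on $c\geq 2$ and $u_0=c-w_0$. For $\nu>0$, system~\eqref{ODE} is a smooth ODE for $(T,U,V)$. For $\nu=0$, we regard it as a smooth ODE for $(T,V)$ on the half-plane $2\rho V<c^2$, with $w=\sqrt{c^2-2\rho V}$. This covers every inviscid wave with $T\leq1$, since such a wave has $w^2=c^2-2\rho V\geq w_0^2$ and $w(\infty)>0$.

The linearization at the equilibrium $P_c=(1,u_0,w_0)$ has characteristic equation
\[
	(\lambda^2+w_0\lambda-1)(\nu\lambda+w_0)-\rho=0.
\]
The left side is negative at $0$, so there is a root $\lambda>0$. Its eigenvector $\big(\lambda,\ \rho/(\nu\lambda+w_0),\ 1\big)$ has positive entries. If $\nu=0$, the other root is negative. If $\nu>0$, the three roots have negative sum and positive product. The same then holds for the other two roots, so these have negative real parts.

The unstable manifold theorem with parameters \cite[Section~9.2]{Teschl} now gives the following. Exactly two nonconstant orbits tend to $P_c$ as $\xi\to-\infty$. Near $P_c$ they form with $P_c$ a $C^1$ curve, which is tangent to the eigenvector above and depends continuously on $c$. For very negative $\xi$, one of these orbits has $T>1$, and the other has $T',U',V'<0$. We call the latter $\Gamma_c$, and we let $I=(-\infty,\xi_*)$ be the largest such interval on which it is defined and has $T,V>0$.

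\begin{lem}\label{lem:Orbit}
On $I$ we have $T',U',V'<0$ and
\be\label{wBound}
	w_0<w\leq\sqrt{c^2-2\rho V}<c .
\ee
One of the following holds:
\begin{compactenum}[(i)]
	\item $\xi_*=\infty$ and $\Gamma_c$ is a wave;
	\item $\xi_*<\infty$, and $V=0$, $V'<0$, $T>0$ at $\xi_*$.
\end{compactenum}
A wave of speed $c$ with $T\leq1$ exists only in case (i), and it is then a translate of $\Gamma_c$.
\end{lem}

\begin{proof}
Suppose that $T'U'$ has a first zero in $I$. At that point $0<T<1$. If $U'=0$ there, then~\eqref{Profile} gives $\nu U''<0$. This is absurd for $\nu=0$, and for $\nu>0$ it contradicts $U'<0$ to the left. Hence $U'<0$ and $T'=0$ there, and~\eqref{Profile} gives $T''<0$, a contradiction of the same kind. So $T',U'<0$ on $I$, and also $V'<0$. The third equation in~\eqref{ODE}, with $\nu U'\leq0$, gives~\eqref{wBound}.

On $I$ the orbit is thus monotone and stays in a compact subset of the phase space. If $\xi_*=\infty$, it converges to an equilibrium with $T<1$ and $w>0$. The origin is the only one, so (i) holds. If $\xi_*<\infty$, the orbit continues beyond $\xi_*$, so $T$ or $V$ vanishes at $\xi_*$. If $T(\xi_*)=0$, then $0\leq V(\xi_*)=T'(\xi_*)\leq0$, giving a common zero of $T$ and $V$. Hence $0<T(\xi_*)<1$ and $V(\xi_*)=0$, which gives (ii).

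By Lemma~\ref{lem:Reduction}, a wave with $T\leq1$ tends to $P_c$ as $\xi\to-\infty$ and has $T,V>0$ on $\R$. This proves the last claim.
\end{proof}

\subsection{Existence of traveling waves}\label{sub:Upper}

We now prove~\eqref{Barrier}.

\begin{lem}\label{lem:Upper}
If $c\geq2$ and $c^3-2c\geq4(1+2\nu)^2\rho$, then $\Gamma_c$ is a wave.
\end{lem}

\begin{proof}
Set $a=2/c\leq 1$ and $r=a^3\rho$. The hypothesis reads $(1+2\nu)^2r\leq2-a^2$, and it implies
\be\label{Hyp}
	(1+2\nu)r\leq 2-a^2,\qquad \nu(1+\nu)r<\tfrac12 .
\ee
Since $cU\leq cu_0<(c+w_0)u_0=2\rho w_0\leq 2\rho w$, we also have
\be\label{UBound}
	0<U<a\rho w\qquad\text{for }-\infty\leq\xi<\xi_*.
\ee
We claim that $q=V/T$ stays above
\[
	\varphi=a+a^2\nu U=\tfrac12a^2\big(w+(1+2\nu)U\big)
\]
on $I$. This gives $V>aT$ on $I$, which excludes case (ii) of Lemma~\ref{lem:Orbit} and so proves the lemma.

The claim holds near $-\infty$, because~\eqref{UBound} and~\eqref{Hyp} give
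\[
	\varphi(-\infty)<\tfrac12\big(a^2+(1+2\nu)r\big)w_0\leq w_0=q(-\infty).
\]
It remains to show that $(q-\varphi)'>0$ at any point of $I$ where $q=\varphi$. By~\eqref{ODE} and $c^2-w^2=U(c+w)$,
\[
	\varphi'=a^2\rho\, qT-aU-\tfrac12a^2Uw .
\]
We subtract this from~\eqref{Riccati}, put $q=\varphi$, and use $\varphi w+aU=2+a^2\nu Uw$. The result is
\be\label{Key}
	(q-\varphi)'=\Big[1-a^2+T(1-a^2\rho\varphi)\Big]+\Big[\big(\nu+\tfrac12\big)a^2Uw-(\varphi^2-a^2)\Big].
\ee
Since $aU<2$, we have $a^2\rho\varphi\leq(1+2\nu)r\leq2-a^2$. So the first bracket is at least $(1-a^2)(1-T)\geq0$. The second bracket is positive, because $2a=a^2(w+U)$, \eqref{UBound} and~\eqref{Hyp} give
\[
	\varphi^2-a^2=a^4\nu U\big(w+(1+\nu)U\big)\leq\big(\nu a^2+\nu(1+\nu)r\big)a^2Uw<\big(\nu+\tfrac12\big)a^2Uw. \qedhere
\]
\end{proof}

\subsection{The lower bound on the speed}\label{sub:Lower}

\begin{lem}\label{lem:Lower}
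If $\Gamma_c$ is a wave, then $c^3>3\rho/2$.
\end{lem}

\begin{proof}
Since $V>0$, system~\eqref{ODE} gives $-(1-T)T'\leq wT(1-T)=-wV'$. We integrate and use~\eqref{wBound}:
\[
	\frac12\leq-\int_\R wV'\,\drm\xi\leq\int_0^{w_0}\sqrt{c^2-2\rho s}\;\drm s=\frac{c^3-w_0^3}{3\rho}<\frac{c^3}{3\rho}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:All}]
The function $c^3-2c$ is increasing on $[2,\infty)$, so Lemma~\ref{lem:Upper} applies to every $c\geq\cu$. Lemmas~\ref{lem:Reduction} and~\ref{lem:Orbit} give uniqueness, positivity, monotonicity and the value of $u_0$. Together with Lemma~\ref{lem:Lower}, they give $c\geq\cl$. Items (1)--(3) follow directly from~\eqref{Speeds}, since $c^3-2c$ equals $4$ at $c=2$ and is asymptotic to $c^3$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Inviscid}}\label{sec:Inviscid}

Now let $\nu=0$, so that the third equation in~\eqref{ODE} reads $w^2=c^2-2\rho V$. We show first that Theorem~\ref{thm:All} applies to every wave, and then that the speeds form a closed half-line.

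\subsection{Monotonicity and ordering}

\begin{lem}\label{lem:Max}
Every wave satisfies $T\leq1$ and~\eqref{Ordering}.
\end{lem}

\begin{proof}
If $w$ vanishes at some point, then $V$ attains the maximum value $c^2/(2\rho)>0$ there. At that point $V'=0$ and $T>0$ force $T=1$, and so $V''=(2T-1)T'=V>0$, which is impossible at a maximum. Hence $w$ has the sign of $w(\infty)=c>0$ everywhere.

If $T>1$ somewhere, then $T$ attains a maximum greater than $1$. There the second equation in~\eqref{Profile} gives $U'>0$, and the first then gives $T''>0$, which is again impossible. So $T\leq1$.

By Theorem~\ref{thm:All} and Lemma~\ref{lem:Orbit}, we now have $U>0$, $0<w<c$, $T<1$ and $T'<0$. Therefore $Uw<\frac12U(c+w)=\rho V<\rho wT$, which gives~\eqref{Ordering}.
\end{proof}

\subsection{The minimum wave speed}

\begin{lem}\label{lem:HalfLine}
The set $S$ of speeds of waves is a closed half-line.
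\end{lem}

\begin{proof}
By Theorem~\ref{thm:All} and Lemma~\ref{lem:Max}, $S$ is a nonempty subset of $[2,\infty)$, and a speed $c\geq2$ lies in $S$ exactly when case (i) of Lemma~\ref{lem:Orbit} holds. As $T'<0$ on $I$, we can write that part of $\Gamma_c$ as a graph $V=V_c(T)$, with
\be\label{Graph}
	\frac{\drm V_c}{\drm T}=\frac{T(1-T)}{T\sqrt{c^2-2\rho V_c}-V_c},\qquad V_c(1^-)=\sqrt{c^2+\rho^2}-\rho .
\ee
The denominator is $-T'$, so it is positive.

Suppose that $c_1\in S$, $c_2>c_1$ and $c_2\notin S$. Then $V_{c_2}-V_{c_1}$ is positive near $T=1$, and it is negative at the value $T\in(0,1)$ where $V_{c_2}$ reaches $0$. At its largest zero, its derivative must be nonnegative. But~\eqref{Graph} and $c_2>c_1$ make that derivative negative. Hence $S$ is a half-line.

If $c\geq 2$ and $c\notin S$, then $V$ takes a negative value on $\Gamma_c$, by case (ii). By continuous dependence, the same holds for all nearby speeds, so these are not in $S$ either. Hence $S$ is closed.
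\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Inviscid}]
Let $c_*(\rho)=\min S$. All the assertions follow from Lemmas~\ref{lem:Max} and~\ref{lem:HalfLine} and Theorem~\ref{thm:All} with $\nu=0$. For (2), note that $\cl(\rho)>2$ when $\rho>16/3$.
\end{proof}

\begin{rmk}\label{rmk:Sharp}
Although it is not needed above, the limit $c_*(\rho)/\rho^{1/3}\to(3/2)^{1/3}$ of~\cite{HKMTW} also follows from Lemma~\ref{lem:Orbit}. Fix $k>1$, let $c^3=\frac32k^2\rho$ with $\rho$ large, and consider along $\Gamma_c$ the function
\[
	F=\frac{c^3-w^3}{3\rho}-k\Big(T-\frac{T^2}{2}\Big),\qquad F'=(1-T)\big[(k-1)wT-kV\big].
\]
(For $k=1$, this is the first integral of the limiting system in~\cite{HKMTW}.) Since $w_0<c^2/(2\rho)\to0$, we have $F(-\infty)\to(k^2-k)/2>0$ as $\rho\to\infty$. At a zero of $F$ in $I$,
\[
	w^3\geq c^3-\tfrac32k\rho=(1-1/k)c^3,\qquad 2\rho cV=c(c^2-w^2)\leq c^3-w^3\leq3k\rho T,
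\]
so $F'>0$ there once $c$ is large. Thus $F>0$ on $I$. In case (ii) we would have $w=c$, and hence $F<0$, at $\xi_*$. So $c_*(\rho)^3\leq\frac32k^2\rho$ for large $\rho$. Letting $k\downarrow1$ and using $c_*\geq\cl$ gives the limit.
\end{rmk}

\section{Discussion}\label{sec:Discussion}

All the existence statements for~\eqref{PDE} in~\cite{BH} follow from the sign of the two brackets in~\eqref{Key}, and the viscous system needs no separate treatment. The condition $\nu=0$ enters only in Section~\ref{sec:Inviscid}, and two questions from~\cite{BH} correspond to the two lemmas there. For $\nu>0$, we do not decide whether waves with $\sup T>1$ exist. Nor do we show that the speeds of monotone waves form a half-line, except when $\rho\leq(1+2\nu)^{-2}$. We have also chosen the factor $(1+2\nu)^2$ to keep the computation short, and the optimal coefficient of $\rho^{1/3}$ for $\nu>0$ remains to be found.

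\end{document}
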